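# Exact instability tongues of a magnetically forced hanging string with a pivoting mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Hill equation of a hanging string, carrying a pivoting magnet above an oscillating conducting plate, can be analyzed at every amplitude and resonance order without truncation. It has the same Floquet multipliers as a uniform rotation combined with a stretching whose total over one period is independent of the forcing amplitude. This yields a sharp bound on the growth rate, a cutoff frequency, and an elementary necessary and sufficient condition for each tongue to survive damping. We also obtain the exact marginal curves, closed-form necessary conditions for period doubling and harmonic instability, and the weak-damping threshold of every tongue. The published harmonic tongue is found to need a correction at leading order.

## 1. Introduction

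The stability of a periodically modulated oscillator is a classical problem, going back to Mathieu and Hill in the 19th century [1]. Novkoski, Fillette, Pham and Falcon [2] recently met a new instance of it. They suspended a freely pivoting magnet from a string, a system whose free modes are described in Ref. [3], and forced it remotely with a vibrating conducting plate. They derived a Hill equation and approximated its first two instability tongues by $2\times2$ and $3\times3$ determinants. These truncations have no error control and leave the other tongues undetermined. Related eddy-current pendulums have been treated by harmonic balance and numerical Floquet analysis [4].

Here, we study the untruncated equation. We determine which of its infinitely many tongues survive damping, the highest frequency each one reaches, their exact boundaries, and bounds on their thresholds. The main tool is an auxiliary first-order system with the same Floquet multipliers.

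Note that the equation is of Heun type. Euler transformations between Heun equations [5] are known to preserve monodromy traces [6], and our map is of this kind. What is new is its particular real form and the stability results that follow from it. The closest exactly treated problem is the circuit with modulated capacitance [1,7,8]. Its coefficient has the same denominator as ours, but it is even in time and half of its tongues collapse. We also use Schur's algorithm and Weyl's nested discs [9], and the classical perturbative treatment of high-order tongues [10].

## 2. Setup

A string of length $L$ carries a rigid body of mass $M$, whose center of mass lies a distance $l$ below the pivot. The plate is at a distance $d(t)=d_0(1+\beta\sin\omega t)$, with $0<\beta<1$. Following Ref. [2], it exerts a downward force $F=Mgc\,\dot d/d$, where the time $c>0$ measures the magnetic coupling.

For a lateral string displacement $X(s,t)$ and a body tilt $\vartheta$, the center of mass rises by $\frac12\int_0^L X_s^2\,ds+\frac12 l\vartheta^2$ to second order. We keep the inertia of the string but neglect its weight, which is about $10^{-3}Mg$ in Ref. [2]. The potential energy is then $Mg+F(t)$ times this rise, so the unforced modes remain uncoupled. With a damping coefficient $\kappa$, a mode of frequency $\omega_0$ obeys the equation of Ref. [2],

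$$\ddot p+\kappa\dot p+\omega_0^2\left[1+\frac{c\omega\beta\cos\omega t}{1+\beta\sin\omega t}\right]p=0. \tag{1}$$

Our results concern Eq. (1) for all $\beta<1$. They describe a flexible string as long as it stays taut, i.e., for $\beta<(1+c^2\omega^2)^{-1/2}$.

We introduce

$$\lambda=\frac{\omega_0}{\omega},\qquad \varepsilon=c\omega_0,\qquad \zeta=\frac{\kappa}{2\omega_0},\qquad N=\frac{\varepsilon}{\zeta}=\frac{2c\omega_0^2}{\kappa},$$

and assume $0<\zeta<1$ unless stated otherwise. The amplitude is also measured by $r=e^{-\eta}\in(0,1)$, where $\beta=2r/(1+r^2)=1/\cosh\eta$.

## 3. Hill's equation

With $x=\omega t+\pi/2$ and $p=e^{-\zeta\lambda x}y$, Eq. (1) becomes

$$y''+[\alpha+\gamma f(x)]y=0,\qquad \alpha=(1-\zeta^2)\lambda^2,\quad \gamma=\varepsilon\lambda. \tag{2}$$

The forcing $f$ is the conjugate function of the Poisson kernel $P$:

$$f=\frac{\beta\sin x}{1-\beta\cos x}=2\sum_{j\ge1}r^j\sin jx,\qquad P=\frac{\sqrt{1-\beta^2}}{1-\beta\cos x}=1+2\sum_{j\ge1}r^j\cos jx .$$

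Let $\Delta$ be the discriminant of Eq. (2), i.e., the trace of its transfer matrix over one period. The growth rate $\mu\ge0$ is defined by $\cosh2\pi\mu=\max(1,|\Delta|/2)$. Equation (1) is unstable exactly when $\mu>\zeta\lambda$.

By the oscillation theorem [1], the values of $\alpha$ with $|\Delta|\ge2$ form a half-line $\alpha\le\alpha_0$ and disjoint intervals $[\alpha_m^-,\alpha_m^+]$, $m\ge1$, on which $(-1)^m\Delta\ge2$. We call these intervals the gaps. Their ends are periodic or antiperiodic eigenvalues. They are therefore continuous in $(\gamma,\beta)$ and lie within $\gamma\max|f|$ of $m^2/4$. Since $f$ has zero mean, $\alpha_0\le0$ and the half-line plays no role. *Tongue $m$* is the set of $(\lambda,\beta)$ in gap $m$ with $\mu>\zeta\lambda$.

We now define $u,v>0$ by

$$u+iv=\sqrt{\alpha+i\gamma}.$$

These two numbers do not depend on the amplitude.

**Result 1** (Appendix A). *Equation (2) has the same discriminant as the real planar system*

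$$w'=iu\,w+iv\,P(x)\,\bar w,\qquad w\in\mathbb C. \tag{3}$$

Equation (3) combines a rotation at rate $u$ with a stretching at rate $vP(x)>0$. Since $P$ has mean one, raising the amplitude concentrates the stretching in time but leaves its total unchanged.

## 4. Growth rate

**Result 2** (Appendices B and C).

*(a) At every amplitude, $\mu<v$. In the contact limit $\beta\to1$,*

$$\Delta\to2\cos2\pi u\,\cosh2\pi v. \tag{4}$$

*If this limit exceeds 2 in modulus, the gap index for $\beta$ near 1 is the integer closest to $2u$.*

*(b) At any point of gap $m$ with $2u\le m$, one has $2u>m-\frac12$ and*

$$\cosh2\pi\mu\le|\cos2\pi u|\cosh2\pi v. \tag{5}$$

*(c) For all $m$, $\beta$, $\varepsilon$ and $0\le\zeta<1$, gap $m$ contains a value of $\lambda$ at which $|2u-m|<2v$ and*

$$\tanh\pi\mu\ge r^{2u}\tanh\pi v. \tag{6}$$

*(d) Whenever $u\ge2v$,*

$$\sinh2\pi\mu\le\frac{4e^{16v}\cosh^2 2\pi v}{\sinh2\pi v}\;r^{2(u-v)}. \tag{7}$$

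The growth rate thus stays bounded at contact, although $\int_0^{2\pi}|f|\,dx$ diverges there. By Eq. (4), the bound $\mu<v$ is sharp whenever $2u$ is an integer. By Eq. (6), every tongue of the undamped equation is open at every amplitude.

## 5. Number of tongues

Our main result reduces the existence of each damped tongue to an inequality between elementary functions.

**Result 3.** *Let $I_m$ be the set of $\lambda>0$ such that*

$$|2u-m|<\tfrac12,\qquad |\cos2\pi u|\cosh2\pi v>\cosh2\pi\zeta\lambda. \tag{8}$$

*Tongue $m$ is nonempty if and only if $I_m$ is, and the two sets have the same infimum of $\lambda$, i.e., the same upper frequency limit. In particular:*

- *every tongue with $m<N$ exists;*
- *no tongue with $m\ge N+\frac12$ exists;*
- *no amplitude causes instability when $\omega\le\kappa/(c\omega_0)$.*

*Proof.* As $\lambda$ grows, $u$ increases from $0$ to $\infty$, while $v/\lambda=\operatorname{Im}\sqrt{1-\zeta^2+i\varepsilon/\lambda}$ decreases. At $\lambda=N/2$ this square root equals $1+i\zeta$. Hence

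$$v>\zeta\lambda\iff\lambda<N/2\iff2u<N. \tag{9}$$

Together with $\mu<v$, this gives the cutoff frequency. Let $\lambda_m$ be the point where $2u=m$. By Eq. (9), $\lambda_m\in I_m$ when $m<N$. Also, any point of $I_m$ has $v>\zeta\lambda$, so that $m<2u+\frac12<N+\frac12$.

If $\lambda\in I_m$, Result 2(a) places $(\lambda,\beta)$ in tongue $m$ for $\beta$ near 1. Conversely, let $(\lambda,\beta)$ lie in tongue $m$. If $2u\le m$, Result 2(b) gives $\lambda\in I_m$. If $2u>m$, then $v>\mu>\zeta\lambda$ gives $m<N$, so $I_m$ contains $\lambda_m<\lambda$. ∎

The number of tongues is therefore $2c\omega_0^2/\kappa$ to within one, and Eq. (8) decides the only possible borderline case.

## 6. Instability threshold

We first give the marginal curves $\mu=\zeta\lambda$, which lie in $\lambda<N/2$. Set $q=\sqrt{1-\beta^2}$ and $D_k=\lambda^2-k^2+2i\zeta\lambda k$. For $k=\frac12,\frac32,\dots$ or $k=0,1,\dots$, consider

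$$s_k=g_k\,\frac{s_{k+1}-q}{1-q\,s_{k+1}},\qquad g_k=\frac{D_k-i\gamma}{D_k+i\gamma}. \tag{10}$$

**Result 4** (Appendix D). *For $\lambda<N/2$, Eq. (10) has exactly one solution with all $|s_k|\le1$. The marginal curves are exactly*

$$|1-s_{1/2}|=r\,|1+s_{1/2}|\quad(m\text{ odd}),\qquad \operatorname{Re}[(\lambda+i\varepsilon)s_0]=0\quad(m\text{ even}). \tag{11}$$

*If $s_K$ ranges over the closed unit disc, the resulting values of $s_{1/2}$, or $s_0$, fill a disc containing the exact value. These discs are nested and shrink to a point as $K\to\infty$.*

Every truncation thus carries its own error bound. The subharmonic curve of Ref. [2] is the lowest one, obtained with $s_{3/2}=-1$.

We next give the thresholds in closed form. Let $r_m$ be the infimum of $r$ on tongue $m$.

**Result 5** (Appendix E).

*(a) At any frequency, instability in a period-doubling (odd) or harmonic (even) tongue requires, respectively,*

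$$\beta>\tanh\frac{\kappa}{c\omega_0^2},\qquad\qquad \ln\frac1{1-r^2}>\frac{\kappa}{c\omega_0^2\sqrt{1+c^2\omega^2}}. \tag{12}$$

*(b) For fixed $m$ and $\varepsilon$, as $\zeta\to0$,*

$$r_m^{\,m}\sim\frac{m}{N\,\Pi_m},\qquad \Pi_m=\prod_{j=1}^{m-1}\left[1+\frac{\varepsilon^2m^2}{4j^2(m-j)^2}\right]^{1/2}. \tag{13}$$

*(c) Let $\varepsilon'=\varepsilon/\sqrt{1-\zeta^2}$. There is a constant $C$, depending only on $\varepsilon'$, such that for $2\varepsilon'+1\le m<N/C$,*

$$\left(\frac{m}{CN}\right)^{1/(m-\varepsilon'-1/2)}\le r_m\le\left(\frac{Cm}{N}\right)^{1/(m+\varepsilon')}. \tag{14}$$

Equation (13) with $m=1,2$ shows that both conditions (12) are asymptotically sharp at weak damping. It also shows that any given tongue starts in the taut range if the damping is weak enough.

The same calculation gives the edges of the undamped harmonic tongue,

$$\frac{\omega_0^2}{\omega^2}=1+\left(\tfrac23\varepsilon^2\pm\varepsilon\sqrt{1+\varepsilon^2}\right)r^2+o(r^2). \tag{15}$$

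The undamped curve of Ref. [2] reads $\alpha[(\alpha-1)^2-\gamma^2r^4]=2(\alpha-1)\gamma^2r^2$ in our notation. It gives $1$ in place of $\frac23$, because it omits the response harmonics $\pm2$. For $\varepsilon=3$, which corresponds to $c=0.026$ s and $\omega_0/2\pi\simeq18$ Hz, the lower-sign coefficient is $-3.49$ rather than $-0.49$. The high-frequency edge then moves away from $\omega_0$ about seven times faster than the truncation predicts.

## 7. Conclusion

We have replaced the two truncated tongues of Ref. [2] by an exact description of all of them. The single number $2c\omega_0^2/\kappa$ counts the tongues to within one, bounds the period-doubling threshold, and fixes a cutoff for $\omega/\omega_0$.

These are statements about the linear model (1), and no new comparison with experiment is made. Some tongues may be reached only at amplitudes where a flexible string goes slack. Slackening, and the hysteresis reported in Ref. [2], require a nonlinear model.

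## Appendix A. Fourier chain and auxiliary system

Consider a solution $y=e^{\mu x}\sum_k a_ke^{ikx}$ of Eq. (2), with $k\in\nu+\mathbb Z$ and $\nu$ real. Put $D_k=\alpha+(\mu+ik)^2$, which agrees with Section 6 when $\mu=\zeta\lambda$. Define

$$A_k^-=\sum_{j\ge1}r^ja_{k-j},\quad B_k^+=\sum_{j\ge1}r^ja_{k+j},\quad A_k^+=A_k^-+a_k,\quad B_k^-=B_k^++a_k.$$

Equation (2) reads

$$D_ka_k=i\gamma(A_k^--B_k^+), \tag{A.1}$$

and the definitions give

$$A_{k+1}^-=rA_k^+,\qquad B_k^+=rB_{k+1}^-. \tag{A.2}$$

The sum $Y_k=A_k^\pm+B_k^\pm$ does not depend on the sign. For the differences $X_k^\pm=B_k^\pm-A_k^\pm$, Eq. (A.1) is equivalent to

$$X_k^\pm=\frac i\gamma(D_k\pm i\gamma)\,a_k. \tag{A.3}$$

With $\alpha=u^2-v^2$ and $\gamma=2uv$, both discriminants in Result 1 are entire functions of $(u,v)$. It suffices to compare them on the nonempty open set where $u,v>0$ and $|\Delta|<2$. There, we have a solution with $\mu=0$ and $\Delta=2\cos2\pi\nu$. Writing $\xi=u+iv$, we have $D_k+i\gamma=\xi^2-k^2$ and $D_k-i\gamma=\bar\xi^2-k^2$.

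Choose nonzero numbers $t_k$ with $t_{k+1}=t_k(k-\bar\xi)/(k+\xi)$, and define $W_k,V_k$ by

$$i(k+\xi)(W_k+V_k)=t_kY_k,\qquad i(k+\bar\xi)(W_k-V_k)=t_kX_k^-.$$

By Eq. (A.3), we also have

$$i(k-\bar\xi)(W_k+V_k)=t_{k+1}Y_k,\qquad i(k-\xi)(W_k-V_k)=t_{k+1}X_k^+.$$

With $t_k^-=t_k$ and $t_k^+=t_{k+1}$, sums and differences of these relations give

$$t_k^\pm B_k^\pm=i(k\mp u)W_k-vV_k,\qquad t_k^\pm A_k^\pm=i(k\mp u)V_k-vW_k .$$

The $t_k$ grow at most polynomially, whereas $a_k$, $A_k^\pm$ and $B_k^\pm$ decay faster than any power. Thus $W=\sum W_ke^{ik\theta}$ and $V=\sum V_ke^{ik\theta}$ are smooth and not both zero. With $z=e^{i\theta}$, Eq. (A.2) becomes

$$z(W'-iuW-vV)=r(W'+iuW-vV),$$
$$V'+iuV-vW=rz(V'-iuV-vW).$$

Since $(z+r)/(z-r)=P-if$ and $(1+rz)/(1-rz)=P+if$, this is

$$W'=u(f+iP)W+vV,\qquad V'=u(f-iP)V+vW.$$

Dividing $W$ and $V$ by the periodic factor $(1-\beta\cos\theta)^u$ removes the terms in $f$. We then change the variable to $x=\pi+\int_0^\theta P$, which advances by $2\pi$ when $\theta$ does. Kepler's relation between the true and eccentric anomalies gives $(1-\beta\cos\theta)(1-\beta\cos x)=1-\beta^2$, i.e., $P(\theta)P(x)=1$. Hence $\Psi=(W,-iV)^T$ solves

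$$\frac{d\Psi}{dx}=i(u\sigma_3+bE)\Psi,\qquad b=vP(x),\quad \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad E=\begin{pmatrix}0&1\\-1&0\end{pmatrix}. \tag{A.4}$$

This is Eq. (3) written for $(w,\bar w)$. It is traceless and has the multiplier $e^{2\pi i\nu}$, so its discriminant is $2\cos2\pi\nu$. ∎

## Appendix B. Monodromy around the pole

We write $h=2\pi\mu$ and $H=2\pi v$. Gap $m$, viewed as a set of triples $(\alpha,\gamma,\beta)$, is connected, with or without its part at $\gamma=0$. A continuous integer-valued function on it can therefore be evaluated at $\gamma=0$, where $u=m/2$ and $v=0$. We use this to identify gap indices.

**A trace identity.** The fundamental matrix $\Phi(x)$ of Eq. (A.4), with $\Phi(0)=1$, belongs to $SU(1,1)$. Since $b$ is even, $\overline{\Phi(2\pi)}=\Phi(-2\pi)=\Phi(2\pi)^{-1}$. It follows that

$$\Phi(2\pi)=\tfrac12\Delta+i(\mathcal A\sigma_3+\mathcal BE),\qquad \tfrac14\Delta^2=1+\mathcal B^2-\mathcal A^2,$$

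with $\mathcal A$ and $\mathcal B$ real.

Modulo $2\pi$, the only pole of $b$ in the upper half-plane is $i\eta$, with residue $-iv$. Also, $b\to0$ as $\operatorname{Im}x\to\infty$. The transfer matrix over a period taken above the pole therefore has trace $2\cos2\pi u$. That path deforms into the real period combined with a loop around $i\eta$.

We take this loop up the imaginary axis to $i\tau$, around the circle of radius $\eta-\tau$ centered at the pole, and back. Along the axis, $U(\tau)=\Phi(i\tau)$ obeys

$$U'=-[u\sigma_3+b(i\tau)E]U.$$

It is real with determinant one, so $U^{-1}E=EU^T$. Since $E$ is antisymmetric, $\|U^{\pm1}\|\le e^{u\tau}$. The circle contributes $\cosh H\pm iE\sinh H+O(\eta-\tau)$. Taking the trace of the product gives

$$|\Delta\cosh H-2\cos2\pi u|=\sinh H\lim_{\tau\to\eta}\left|\operatorname{tr}(UQU^T)\right|, \tag{B.1}$$

where $Q=\mathcal B-\mathcal A\sigma_1$ and $\sigma_1=\sigma_3E$. The left side is positive when $|\Delta|\ge2$. Thus $\Phi(2\pi)\ne\pm1$ whenever $v>0$.

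Suppose now that $h>0$, so that $\det Q=\sinh^2h$. Choosing the sign that makes the matrix positive definite, write

$$\pm\frac{UQU^T}{\sinh h}=z_0+z_1\sigma_1-n\sigma_3 .$$

Then $z_0^2-z_1^2=1+n^2$, $n(0)=0$, and

$$z_0'=2un,\qquad n'=2uz_0+2bz_1 .$$

In particular, $\Lambda=\operatorname{arcosh}z_0$ is Lipschitz in $\tau$ with constant $2u$. Equation (B.1) takes the form of a hyperbolic law of cosines,

$$\cosh h\cosh H-\operatorname{sgn}(\Delta)\cos2\pi u=\sinh h\,\sinh H\,\cosh\Lambda(\eta). \tag{B.2}$$

**Proof of Result 2(c).** Since $|\Phi_{21}|<|\Phi_{11}|$, the continuous argument of $\Phi_{11}$ satisfies $|(\arg\Phi_{11})'-u|<b$. Hence $|\arg\Phi_{11}(2\pi)-2\pi u|<2\pi v$. Both $u$ and $v$ vanish as $\lambda\to0$. As $\lambda\to\infty$, $u$ diverges and $v$ stays bounded. The argument therefore equals $m\pi$ at some $\lambda$.

At that point $|2u-m|<2v$, $\mathcal A=0$ and $|\Delta|\ge2$. On any gap $\operatorname{Re}\Phi_{11}(2\pi)\ne0$, so the integer closest to $\arg\Phi_{11}(2\pi)/\pi$ is continuous there and equals the gap index. Our point thus lies in gap $m$.

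Since $\Phi(2\pi)\neq\pm1$, we have $\mathcal B\ne0$ and $h>0$. Moreover $\Lambda(0)=0$, so $\Lambda(\eta)\le2u\eta$. With $t=\tanh(h/2)/\tanh(H/2)$, Eq. (B.2) yields

$$\frac{t+t^{-1}}2=\frac{\cosh h\cosh H-1}{\sinh h\sinh H}\le\cosh2u\eta .$$

Hence $t\ge r^{2u}$, which is Eq. (6). ∎

**Proof of Result 2(d).** We may assume $h>0$. Put $\varrho=\eta-\tau$ and $\tilde u=u-v$. Then

$$0<b(i\tau)=\frac v2\left[\coth\frac{\eta-\tau}2+\coth\frac{\eta+\tau}2\right]\le v+\frac{2v}\varrho .$$

For $\varrho\ge\varrho_1=2v/\tilde u$, it follows that $b\le u$ and

$$\sqrt{u^2-b^2}\ge\sqrt{\tilde u^2-4v^2/\varrho^2}\ge\tilde u-\frac{4v^2}{\tilde u\varrho^2}.$$

In this range $uz_0+bz_1\ge\sqrt{u^2-b^2}\sqrt{z_0^2-z_1^2}$, so $(\operatorname{arsinh}n)'\ge2\sqrt{u^2-b^2}$. Integration gives $\Lambda\ge\operatorname{arsinh}n\ge2\tilde u\eta-8v$ at $\varrho=\varrho_1$. Afterwards $\Lambda$ loses at most $2u\varrho_1\le8v$. Therefore

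$$\Lambda(\eta)\ge2\tilde u\eta-16v,$$

which also holds trivially if $\eta\le\varrho_1$. Since $h<H$ (Appendix C), the left side of Eq. (B.2) is at most $2\cosh^2H$. Equation (7) follows. ∎

## Appendix C. Phase estimates

With $w=Re^{i\phi}$, Eq. (3) reads

$$\phi'=u+b\cos2\phi,\qquad(\ln R)'=b\sin2\phi .$$

The mean of $b$ is $v$. Also, $\sin2\phi$ cannot be identically 1, since $\phi'=u>0$ wherever it equals 1. Applied to a growing Floquet solution, this proves $\mu<v$.

Let $w_1,w_2$ be the solutions with $R_j(0)=1$, $\phi_1(0)=0$ and $\phi_2(0)=\pi/2$. Set

$$\Theta=\phi_1+\phi_2-\frac\pi2,\qquad\Omega=\phi_1-\phi_2+\frac\pi2 .$$

Their determinant is $R_1R_2\cos\Omega=1$, and $\Omega'=2b\cos\Theta\cos\Omega$. Since $\int_0^\pi2b\,dx=H$, we obtain $|\Omega(\pi)|\le G$, where $G\in(0,\pi/2)$ is defined by

$$\int_0^G\frac{d\Omega}{\cos\Omega}=H,\qquad\text{i.e.,}\qquad\cos G=\frac1{\cosh H}.$$

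From now on, $\Theta$ and $\Omega$ are evaluated at $x=\pi$. Let $T$ be the real transfer matrix from $0$ to $\pi$. By the symmetry $w(x)\mapsto\bar w(-x)$, the transfer matrix from $-\pi$ to $\pi$ is $T\sigma_3T^{-1}\sigma_3$. Its trace is

$$\Delta=2(T_{11}T_{22}+T_{12}T_{21})=\frac{2\cos\Theta}{\cos\Omega}.$$

By the continuity remark of Appendix B, gap $m$ is therefore the set $|\Theta-m\pi|\le|\Omega|$.

**Proof of Result 2(a).** As $\beta\to1$, the integral of $b$ tends to $\pi v$ on any $[0,x_*]$ with $0<x_*<\pi$, and to zero on $[x_*,\pi]$. The rotation contributes $O(x_*)$ on the first interval, uniformly in $\beta$. Hence $T$ tends to a pure stretching followed by a rotation through $\pi u$. The stretching leaves $\Theta=0$ and brings $\Omega$ to $G$. Thus $\Omega\to G$ and $\Theta\to2\pi u$, which gives Eq. (4) and the gap index. ∎

**Proof of Result 2(b).** We first note that $\Omega>0$ on gap $m$. If $\Omega=0$ there, then $\Theta=m\pi$, and $T$ is diagonal or antidiagonal. The period matrix would be $\pm1$, contrary to Eq. (B.1). By connectedness $\Omega$ has one sign on the gap, and it is positive at $2u=m$ for $\beta$ near 1.

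We next show that

$$\Theta+\Omega=2\phi_1(\pi)\le2\pi u+G. \tag{C.1}$$

Replace $b$ by zero for $x>\pi$, so that it is nonincreasing on $[0,\infty)$. Let $\chi=\phi_1-ux$, so that $\chi'=b\cos2\phi_1$. The phase $\phi_1$ crosses each level $\pi/4+j\pi/2$, $j\ge0$, exactly once, at a point $x_j$. On $[0,x_0]$ we have $0\le\chi\le\phi_1\le\pi/4$. There $\chi'\le b\cos2\chi$, which gives $2\chi\le G$.

The function $\chi$ is nonincreasing on $[x_{2j},x_{2j+1}]$ and nondecreasing on $[x_{2j+1},x_{2j+2}]$. On both intervals, monotonicity of $b$ gives

$$\phi_1'\le u+b_*\cos2\phi_1,\qquad b_*=b(x_{2j+1}).$$

By comparison, an advance of $\phi_1$ by $\pi$ requires $b_*<u$ and takes a time at least $\pi/\sqrt{u^2-b_*^2}\ge\pi/u$. Thus $\chi(x_{2j+2})\le\chi(x_{2j})$. The maximum of $\chi$ is then $\chi(x_0)\le G/2$, which proves Eq. (C.1).

Finally, take a point of gap $m$ with $\delta=m\pi-2\pi u\ge0$, and put $\psi=\Theta-m\pi+\Omega$. By the two steps above, $0\le\psi\le G-\delta$. Hence $\delta<\pi/2$, i.e., $2u>m-\frac12$, and

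$$\cosh h=\frac{\cos(\psi-\Omega)}{\cos\Omega}=\cos\psi+\sin\psi\tan\Omega\le\frac{\cos(G-\psi)}{\cos G}\le\frac{\cos\delta}{\cos G}.$$

This is Eq. (5). ∎

## Appendix D. Marginal curves

A point is marginal exactly when Eq. (1) has a nonzero real antiperiodic ($m$ odd) or periodic ($m$ even) solution. We use the chain of Appendix A with $\mu=\zeta\lambda$ and $k\ge0$ half-integer or integer.

Equation (A.3) gives $X_k^-=g_kX_k^+$. Here $0<|g_k|\le1$, because $\operatorname{Im}D_k\ge0$ and $g_k=0$ would require $k=\lambda=N/2$. All steps of the chain are thus invertible. Since $q=(1-r^2)/(1+r^2)$, Eq. (A.2) shows that $s_k=X_k^-/Y_k$ obeys Eq. (10).

Consider the flux

$$J_k^\pm=\operatorname{Re}\big(A_k^\pm\overline{B_k^\pm}\big)=\tfrac14\big(|Y_k|^2-|X_k^\pm|^2\big).$$

Equations (A.2) and (A.3) imply

$$J_{k+1}^-=J_k^+=J_k^--\frac2N\,k\,|a_k|^2. \tag{D.1}$$

**Existence and uniqueness.** Each step of Eq. (10) is a Möbius map sending the closed unit disc into itself. The discs of Result 4 are therefore nested, and the points of their nonempty intersection correspond to the solutions with all $|s_k|\le1$.

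Lift such a solution to a solution of the chain, with $a_k=A_k^+-A_k^-$. Its flux is nonnegative, so Eq. (D.1) gives $\sum k|a_k|^2<\infty$. Equation (A.2) then shows that $A_k^\pm\to0$ and that

$$B_k^+=\sum_{j\ge1}r^ja_{k+j}+C_0r^{-k}$$

for some constant $C_0$. Since $D_ka_k=O(k^2)$, Eq. (A.1) forces $C_0=0$, so $B_k^\pm\to0$. The determinant of two such solutions thus tends to zero. It is also multiplied by $1/g_k$, of modulus at least one, at each step. Hence it vanishes, which proves uniqueness.

**Matching.** For a real marginal solution, the flux tends to zero as $k\to\infty$. By Eq. (D.1) it is nonnegative, so its ratios $s_k$ are the unique solution just found. Reality means $a_{-k}=\bar a_k$. In the antiperiodic and periodic cases, respectively, this gives

$$A_{1/2}^-=r\,\overline{B_{1/2}^-},\qquad\qquad Y_0\in\mathbb R,\quad X_0^-=-\overline{X_0^+}. \tag{D.2}$$

Since $A_k^-/B_k^-=(1-s_k)/(1+s_k)$ and $g_0=(\lambda-i\varepsilon)/(\lambda+i\varepsilon)$, these relations imply Eq. (11).

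Conversely, if Eq. (11) holds, the phase of the decaying solution can be chosen so that Eq. (D.2) holds. Extend it by $a_{-k}=\bar a_k$. Then $A_k^-$ and $B_k^+$ are the sums of Appendix A, and Eq. (A.1) holds for $k\ge0$. By conjugation it holds for all $k$. The square-summable Fourier series is a weak solution of Eq. (1), hence a smooth one. ∎

## Appendix E. Threshold estimates

**Proof of Result 5(a).** At $\beta=0$ we have $|\Delta|\le2$. If $(\lambda,\beta)$ lies in tongue $m$, then by continuity $(-1)^m\Delta=2\cosh2\pi\zeta\lambda$ at some smaller amplitude. It suffices to prove the non-strict form of Eq. (12) at that marginal point.

Put $B=\sum_{k>0}r^ka_k$. In the antiperiodic case, $J_{1/2}^-=\operatorname{Re}B^2$. Equation (D.1) and the Cauchy–Schwarz inequality give

$$\frac2N\sum_{k>0}k|a_k|^2=J^-_{1/2}\le|B|^2\le\sum_{k>0}\frac{r^{2k}}k\;\sum_{k>0}k|a_k|^2 .$$

Over half-integers, $\sum r^{2k}/k=2\operatorname{artanh}r=\operatorname{artanh}\beta$. This gives the first condition.

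In the periodic case, Eq. (A.1) gives $a_0=2c\omega\operatorname{Im}B$, so

$$J_0^+=\operatorname{Re}B^2+c\omega\operatorname{Im}B^2\le\sqrt{1+c^2\omega^2}\,|B|^2 .$$

Over integers, $\sum r^{2k}/k=-\ln(1-r^2)$, and the same argument gives the second condition. ∎

**Proof of Result 5(b) and Eq. (15).** Let $K=m/2$. As $(r,\zeta)\to0$, all points of gap $m$ have $\lambda\to K$ and $\mu\to0$. The $|D_k|$ with $k\in K+\mathbb Z$, $k\ne\pm K$, stay bounded below. We can thus eliminate the corresponding $a_k$ from Eq. (A.1) by a convergent Neumann series, analytic in the parameters. This leaves

$$(D_K-S)\,a_K=\Gamma a_{-K},\qquad \overline{(D_K-S)}\,a_{-K}=\bar\Gamma a_K,$$

which has a nonzero solution exactly when $|D_K-S|=|\Gamma|$.

Here $S$ and $\Gamma$ are sums over walks to $K$, from $K$ and from $-K$ respectively, that avoid $\pm K$ in between. A step of length $j$ contributes $i\gamma r^j$ upward and $-i\gamma r^j$ downward. Each intermediate site $k$ contributes $1/D_k$. At lowest order only increasing walks enter $\Gamma$, and each site between $-K$ and $K$ is either visited or skipped. Therefore

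$$\Gamma=i\gamma r^m\prod_{j=1}^{m-1}\Big(1+\frac{i\gamma}{D_{j-K}}\Big)+O(r^{m+2}),\qquad S=\gamma^2r^2\Big(\frac1{D_{K-1}}+\frac1{D_{K+1}}\Big)+O(r^4),$$

where the term $1/D_{K-1}$ is absent for $m=1$. Since $D_{j-K}\to j(m-j)$ and $\gamma\to\varepsilon m/2$, we have $|\Gamma|=\varepsilon\lambda\Pi_mr^m[1+o(1)]$.

At $\mu=0$ the problem is self-adjoint and $S$ is real. Hence $\operatorname{Im}(D_K-S)=m\mu[1+O(r^2)]$. This quantity is at most $|\Gamma|$, with equality when $\operatorname{Re}(D_K-S)=0$. Equality is attained. Indeed, the last condition determines $\lambda$ as a function of $(\mu,r,\zeta)$ by the implicit function theorem, and the remaining equation has a small root $\mu>0$ by continuity. Thus

$$\max_{\text{gap }m}\frac\mu\lambda=\frac{\varepsilon\,\Pi_m}{m}\,r^m\,[1+o(1)].$$

Comparison with $\zeta$ gives Eq. (13). For $m=2$ and $\mu=\zeta=0$, we have $D_0\to1$ and $D_2\to-3$, and $\lambda^2-1=S\pm|\Gamma|$ is Eq. (15). ∎

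**Proof of Result 5(c).** We use $\zeta\lambda=2uv/N$ and $2v=\gamma/u<\varepsilon'$. Let $m'=m+\varepsilon'$, and suppose that $r^{m'}\ge(1+\pi\varepsilon'/2)\,m'/N$. At the point given by Result 2(c) we have $2u<m'$. Since $(1+s)\tanh s\ge s$ for $s\ge0$,

$$\tanh\pi\mu>\frac{2u}N(1+\pi v)\tanh\pi v\ge\pi\zeta\lambda .$$

This point lies in tongue $m$, which proves the upper bound.

Conversely, let $m\ge2\varepsilon'+1$. By Result 2(b), every point of tongue $m$ has $2u>m-\frac12$, and hence $u\ge2v$. Then $u^2=\alpha+v^2\le4\alpha/3$, so $\sqrt3\,\varepsilon'/4\le v<\varepsilon'/2$. Inserting $\sinh2\pi\mu>2\pi\zeta\lambda=4\pi uv/N$ into Eq. (7) gives

$$r^{\,m-\varepsilon'-1/2}\ge r^{2(u-v)}\ge\frac m{CN},$$

with $C$ depending only on $\varepsilon'$. ∎
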